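\documentclass[conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\ua}{{\uparrow}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\KR}{\Theta_{\mathrm{KR}}}
\newcommand{\un}{{\textstyle\bigcup}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\\}

\begin{document}

\title{Limit laws above provability logic:\\ When the zero-one law holds and when it fails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Verbrugge proved that each modal formula is valid either in almost all or in almost no finite frames of the provability logic GL. For the logic K, Le Bars had shown that no such law holds. This raises the question how far the zero-one law extends among transitive logics, of which only a few individual cases have been settled.

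We prove a convergence law for every finitely axiomatizable cofinal subframe logic of unbounded width above GL, S4 or intuitionistic logic. We describe almost all finite frames of each such logic, and show that limit probabilities are rational and computable from the axioms. We also give a decidable criterion for the zero-one law. The law holds for S4.2 and for all subframe logics of unbounded width. It fails for the logic of top width two, where one of Verbrugge's axioms has limit probability $1/2$. Outside the cofinal subframe logics even convergence fails, already for a finitely axiomatizable logic of depth three. The main tool is a version of the Kleitman-Rothschild theorem that applies to exponentially rare classes of partial orders.
\end{abstract}

\section{Introduction}

The study of logical limit laws began with the theorem of Glebskii, Kogan, Liogon'kii and Talanov~\cite{glebskii} and of Fagin~\cite{fagin}: among the relational structures on $[n]=\{1,\ldots,n\}$, the proportion satisfying a given first-order sentence tends to $0$ or to $1$. This theorem gives no information about a class that contains only a vanishing share of all structures. For such a class, one first has to find out what its typical members look like.

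The finite frames of a transitive modal logic form such a class. In this article we find the typical frames, and the resulting limit laws, for a large family of transitive logics at once.

\subsection{Almost all finite partial orders}
\label{KR}

Kleitman and Rothschild~\cite{KR} proved that almost all partial orders on $[n]$ can be split into three antichains $X_1,X_2,X_3$ such that all comparabilities go from a lower to a higher index, and every point of $X_1$ is below every point of $X_3$ (see~\cite{BPS} for this formulation). The number of partial orders on $[n]$ is $2^{n^2/4+3n/2+O(\log n)}$. Compton~\cite{compton} deduced a first-order zero-one law for partial orders. Brightwell, Grable and Pr\"omel~\cite{BGP} studied the growth rates of classes given by a forbidden induced suborder.

\subsection{Zero-one laws for frame validity}

For a logic $L$ and a formula $\varphi$, let $\mu^L_n(\varphi)$ be the proportion of the $L$-frames on $[n]$ in which $\varphi$ is valid. We say that $L$ obeys the {\em convergence law} if $\lim_{n\to\infty}\mu^L_n(\varphi)$ exists for all $\varphi$, and the {\em zero-one law} if this limit is always $0$ or $1$. Frame validity quantifies over valuations, so these laws do not follow from their first-order counterparts.

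The subject was opened by Halpern and Kapron~\cite{HK}. Goranko and Kapron~\cite{GK} showed that almost sure validity for {\bf K} differs from validity in the countable random frame, and Le Bars~\cite{lebars} refuted the zero-one law for {\bf K}. Verbrugge~\cite{verbrugge} proved the zero-one law for {\bf GL}, whose finite frames are the strict partial orders. She axiomatized its almost sure validities by `diamond' and `umbrella' axioms, and announced similar laws for {\bf S4} and the Grzegorczyk logic {\bf Grz}. Sliusarev~\cite{sliusarev} determined the almost sure validities of {\bf GL.3}, {\bf Grz.3} and several Euclidean logics. To our knowledge, no transitive logic without a zero-one law has been exhibited.

\subsection{Transitivity does not guarantee a zero-one law}
\label{Example}

Consider the partial orders in which each point sees at most two maximal points. We will show that almost all of them consist of three large layers $X_1,X_2,X_3$ and two maximal points $u,v$, arranged in one of two ways:
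\begin{itemize}
\item each point of $X_3$ sees a random non-empty subset of $\{u,v\}$; or
\item each point of $X_3$ sees only $u$, while $v$ is seen by a random half of $X_2$.
\end{itemize}
The two arrangements turn out to be equally frequent. Verbrugge's first diamond axiom,
\[\delta:=\Diamond\Diamond\top\wedge\Diamond(\Diamond\top\wedge\Box p)\rightarrow\Box(\Diamond\top\rightarrow\Diamond p),\]
says that two non-maximal points with a common predecessor have a common successor. It fails in the first arrangement and holds in the second, so its limit probability is $\frac12$.

\subsection{The general picture}

The logic of this example is a {\em cofinal subframe logic} in the sense of Zakharyaschev~\cite{zakh}. This family contains Fine's subframe logics~\cite{fine} and most of the standard transitive logics. Our results apply to extensions of {\bf GL}, {\bf Grz}, {\bf S4} and intuitionistic logic {\bf Int}.
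\begin{enumerate}
\item Every finitely axiomatizable cofinal subframe logic of unbounded width obeys the convergence law. Almost all of its frames are random instances of finitely many {\em templates}, and the zero-one law holds exactly if there is only one (Theorem~\ref{Main}). The same is true for first-order sentences, which extends Compton's theorem.
\item Every subframe logic of unbounded width obeys the zero-one law, whether or not it is finitely axiomatizable (Corollary~\ref{Subframe}).
\item There is a finitely axiomatizable logic of depth three and unbounded width without a convergence law (Theorem~\ref{Nonconv}). So the restriction to cofinal subframe logics cannot be dropped.
\end{enumerate}

The classes of frames involved may contain only an exponentially small fraction of all partial orders, so they disappear in the error term of the Kleitman-Rothschild theorem. We therefore prove a version of that theorem whose error term can be made smaller than any prescribed exponential.

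Section~\ref{Logics} recalls cofinal subframe logics, and Section~\ref{Rare} proves the combinatorial theorem. Sections~\ref{Templates},~\ref{Structure} and~\ref{Frames} introduce templates, find the typical frames and derive the limit laws. Section~\ref{Failure} gives the counter-example to convergence. Section~\ref{Complexity} treats decidability and complexity, and Section~\ref{Discussion} lists what remains open.

\section{Cofinal subframe logics}
\label{Logics}

An {\em order} is a finite strict partial order. We write $\ua x$ for the set of points strictly above $x$. Two points $x,y$ are {\em twins} if $\ua x=\ua y$; in particular, all maximal points are twins. An order is {\em rooted} if it has a least point. A set $Y$ is {\em bounded} if there is a $z$ with $y\leq z$ for all $y\in Y$. The {\em depth} of a point is the largest size of a chain starting at it. Embeddings preserve and reflect the order. A {\em p-morphism} is a map $f$ with $f(\ua x)=\ua f(x)$ for all $x$; merging twins is an example. Logarithms are to base $2$.

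Formulas can be read on an order in three ways. For {\bf GL}, the accessibility relation is $<$. For {\bf Grz} and {\bf S4}, it is $\leq$. Intuitionistic formulas are read through their G\"odel translation into {\bf Grz}. In each reading, validity is preserved by p-morphic images, and a formula is valid in an order iff it is valid in all point-generated suborders. Frames for {\bf S4} may also have proper clusters; these will be shown to be negligible in Section~\ref{Frames}.

\begin{definition}
A {\em subreduction} of an order $P$ to a rooted order $F$ is a p-morphism from a suborder $D\subseteq P$ onto $F$. It is {\em cofinal} if every maximal point of $P$ that lies above a point of $D$ belongs to $D$.
\end{definition}

For every finite rooted transitive frame $F$ there is a {\em subframe formula}, refuted in exactly the transitive frames that subreduce to $F$, and a {\em cofinal subframe formula}, refuted in exactly those that do so cofinally; there are intuitionistic versions as well~\cite{fine,zakh},~\cite[Ch.~9]{CZ}. A {\em subframe logic} is axiomatized over the base logic by formulas of the first kind. A {\em cofinal subframe logic} may use both kinds. A logic has {\em unbounded width} if its finite rooted frames contain arbitrarily large antichains.

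The class of orders defined by such axioms does not depend on the reading. Indeed, a subreduction for $<$ is also one for $\leq$. Conversely, a subreduction for $\leq$ becomes one for $<$ if we keep only the maximal points of each fibre, and this preserves cofinality. Axioms whose frame $F$ has a proper cluster hold in all orders.

From now on, $\C$ denotes the class of orders validating a finitely axiomatizable cofinal subframe logic, and $\C_n$ is the set of its members on $[n]$. The next lemma is a finite form of the argument by which such logics are shown to be elementary~\cite{zakh}. Let $S\subseteq P'$. An embedding $e:S\to P$ is {\em faithful} if every non-empty $Y\subseteq S$ for which $e(Y)$ is bounded in $P$ is itself bounded in $P'$.

\begin{lemma}
\label{Local}
There is a number $r\geq2$, computable from the axioms, with the following property. If $P\in\C$, and every rooted suborder of $P'$ with at most $r$ points embeds faithfully into $P$, then $P'\in\C$.
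\end{lemma}

\begin{proof}
Take $r\geq 2^{|F|}$ for all $F$ occurring in the axioms. Suppose that $f:D\to F$ is a forbidden subreduction of $P'$. Select a point $x_0$ mapped to the root. For each selected $x$ and each $v>f(x)$, select a point of $D$ above $x$ that is mapped to $v$. This gives a rooted set $S$ of at most $r$ points on which $f$ is still a p-morphism onto $F$. Let $e:S\to P$ be faithful. Then $P$ subreduces to $F$, which settles the case of a subframe axiom.

Now let $f$ be cofinal. Then a point of $D$ has a maximal image iff it is maximal in $P'$. Let $S^\circ$ be the set of points of $S$ with non-maximal image, and put $g(e(x))=f(x)$ for $x\in S^\circ$. For each maximal point $z\geq e(x_0)$ of $P$, the set $\{x\in S\mid e(x)\leq z\}$ is bounded by some maximal point $z'$ of $P'$. We have $z'\in D$, and we put $g(z)=f(z')$.

The map $g$ preserves $<$, and sends maximal points to maximal points. Let $x\in S^\circ$ and $v>f(x)$, and take $y\in S$ above $x$ with $f(y)=v$. If $y\in S^\circ$, then $g(e(y))=v$. Otherwise $y$ is maximal in $P'$, so $z'=y$ and $g(z)=v$ for any maximal $z\geq e(y)$. Thus $g$ is a cofinal subreduction of $P$ to $F$, contradicting $P\in\C$.
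\end{proof}

\section{A Kleitman-Rothschild theorem for rare classes}
\label{Rare}

\begin{definition}
A {\em layering} of an order is a map $\lambda$ into the integers such that $x<y$ implies $\lambda(x)<\lambda(y)$, and $\lambda(x)+2\leq\lambda(y)$ implies $x<y$.
\end{definition}

A layering leaves only the relations between consecutive layers open. We will show that nearly all orders have four layers apart from a set $K$ of irregular points, and that each irregular point costs an exponential factor.

As in~\cite{KR}, we work with the {\em cover graph}, which joins each point to its immediate successors. It is triangle-free, and together with a linear extension it determines the order. The first step of the proof follows the usual method for describing typical triangle-free graphs~\cite{EKR,BBS}. It starts from the following known fact.

\begin{proposition}
\label{Stability}
For every $\varepsilon>0$ there is an $\eta>0$ such that, for large $n$, all but $2^{(1/4-\eta)n^2}$ triangle-free graphs on $[n]$ can be made bipartite by deleting at most $\varepsilon n^2$ edges.
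\end{proposition}

Indeed, by the container theorem~\cite{BMS,ST}, all triangle-free graphs on $[n]$ are subgraphs of $2^{o(n^2)}$ graphs with $o(n^3)$ triangles each. By the triangle removal lemma~\cite{RS} and the stability theorem~\cite{simonovits}, for small $\eta$ each of these graphs either has at most $(1/4-2\eta)n^2$ edges or becomes bipartite after deleting $\varepsilon n^2$ edges.

\begin{theorem}
\label{Robust}
There is a $c>0$ such that the following holds for large $n$. To each order $P$ on $[n]$, with at most $2^{(1/4-c)n^2}$ exceptions, one can assign a set $K\subseteq[n]$ and a layering $\lambda:P\setminus K\to\{0,1,2,3\}$, in such a way that each pair $(K,\lambda)$ is assigned to at most
\[2^{n^2/4-cn|K|}\]
orders.
\end{theorem}

\begin{proof}
Fix $c_0>0$ such that a binomial variable with at least $0.49n$ trials and success probability $\frac18$ is less than $n/20$ with probability at most $2^{-c_0n}$. Fix $0<\gamma\leq0.01$ with $H(\gamma)\leq c_0/12$, where $H$ is binary entropy.

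\step{Step 1: The cover graph}
Choose a maximum cut $(A,B)$ of the cover graph of $P$. Call a triple of points on one side {\em thin} if it has fewer than $n/20$ common neighbors on the other side. We claim that, with $2^{(1/4-\Omega(1))n^2}$ exceptions:
\begin{enumerate}
\item[(i)] both sides have at least $0.49n$ points;
\item[(ii)] there is an edge between any subsets of $A$ and $B$ that have at least $\gamma n$ points each;
\item[(iii)] any family of disjoint thin triples has fewer than $\gamma n$ members.
\end{enumerate}
For a given partition, at most $2^{(1/4-\eta_0)n^2}$ sets of crossing edges violate one of these conditions, where $\eta_0>0$ depends only on $\gamma$ and $c_0$. For (i) and (ii) this holds because quadratically many edges are unavailable. For (iii), half of the triples lie on the same side, and there thinness of disjoint triples gives independent events. By Proposition~\ref{Stability} we may assume that at most $\varepsilon n^2$ edges lie inside the sides. The partition, these edges and a linear extension can be chosen in $2^{(H(\varepsilon)+o(1))n^2}$ ways. Taking $H(\varepsilon)<\eta_0$ proves the claim.

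Each point has fewer than $\gamma n$ neighbors on its own side. Otherwise, as the cut is maximum, it has at least $\gamma n$ neighbors on each side, and (ii) yields a triangle.

Let $K$ be the union of a maximal family of disjoint thin triples, and put $A'=A\setminus K$ and $B'=B\setminus K$. Any three or fewer points of $A'$ have at least $n/20-3\gamma n\geq\gamma n$ common neighbors in $B'$, and vice versa. In particular, there are no edges inside $A'$ or inside $B'$.

\step{Step 2: The layering}
In this step all points are outside $K$, and $<$ is the order of $P$. By the definition of the cover graph:
\begin{quote}
$(*)$ if $x<x'$ are on the same side, then each common neighbor $y$ satisfies $x<y<x'$.
\end{quote}

Suppose first that one side, say $A'$, is an antichain. Then each point of $B'$ lies either below all its neighbors or above all of them. Give it the value $0$ or $2$ accordingly, and give $A'$ the value $1$. Common neighbors show that layer $0$ lies entirely below layer $2$, and $(*)$ shows that both layers are antichains. A point of $A'$ cannot be below a point of layer $0$ or above a point of layer $2$, because $A'$ is an antichain. So we have a layering.

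Now suppose that neither side is an antichain. By $(*)$, a chain of three points on one side could have no common neighbor, so there is no such chain. If $x<x'$ and $x''$ is a third point on the same side, then a common neighbor of the three shows that $x<x''$ or $x''<x'$. It follows that $A'$ splits into non-empty antichains $A^-,A^+$ with all of $A^-$ below all of $A^+$. Likewise $B'$ splits into $B^-,B^+$. Call the points of $A^-\cup B^-$ {\em low} and the others {\em high}.

No high point $x$ is below a low point $y$. This is clear if they are on the same side. Otherwise, by $(*)$, $x$ has a neighbor below it, and this neighbor is on the side of $y$ and below $y$, which is impossible.

Call a low point $x$ {\em early} if it is below some low point $y$. Then all neighbors of $x$ are low and above $x$: a high neighbor $y'$ would satisfy $x<y<y'$, and a neighbor below $x$ would be below $y$. Suppose that both sides had an early point. By (ii) there would be an edge between the neighborhoods of these two points. Its lower end would be early and would have a neighbor below it, a contradiction. So all comparabilities between low points go in the same direction, from $A$ to $B$ or from $B$ to $A$. Dually, the same holds for high points.

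By $(*)$ for $A'$, some comparability goes from $A^-$ to $B^-$ or from $B^+$ to $A^+$. By $(*)$ for $B'$, some comparability goes from $B^-$ to $A^-$ or from $A^+$ to $B^+$. So the low and the high direction agree, and we may assume that both are from $A$ to $B$. Give $A^-,B^-,A^+,B^+$ the values $0,1,2,3$. All comparabilities now go upwards. By $(*)$, each point of $A^-$ is below a point of $B^-$, hence below all of $B^+$. So again we have a layering.

\step{Step 3: Counting}
Fix $(K,\lambda)$. The parity of $\lambda$ determines the sides outside $K$. The sides of the points of $K$ and their grouping into triples can be chosen in at most $(2n)^{|K|}$ ways. Every edge inside a side meets $K$, so these edges can be chosen in at most $2^{H(\gamma)n|K|}$ ways. At least $|K|/6$ of the thin triples lie on the same side, so the crossing edges can be chosen in at most $2^{n^2/4-c_0n|K|/6}$ ways. Finally, list $P\setminus K$ by layers, and within layers by labels. Like any linear extension of a suborder, this list extends to a linear extension of $P$, for which there are at most $n^{|K|}$ possibilities. The product of these bounds is as required, for any sufficiently small $c<c_0/12$.
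\end{proof}

There are at most $n^i4^n$ pairs $(K,\lambda)$ with $|K|=i$. So for every $C$ there is a $k$ such that, for large $n$, all but $2^{n^2/4-Cn}$ orders on $[n]$ receive a set $K$ with $|K|\leq k$.

\section{Templates and their random instances}
\label{Templates}

\begin{definition}[Template]
A {\em template} is a triple $\Theta=(T,Q,d)$, where $T$ is a possibly empty order, $Q$ is a non-empty family of upward closed subsets of $T$, and $d\in\{2,3\}$. We require that $E=T\setminus\un Q$ is an antichain, and that $\ua z\notin Q$ for all $z\in E$.

An {\em instance} of $\Theta$ is an order consisting of a copy of $T$ and antichains $X_1,\ldots,X_d$, with the following relations and no others:
\begin{itemize}
\item each $x\in X_d$ has $\ua x\in Q$; this set is the {\em type} of $x$;
\item each point of $X_{d-1}$ is below all of $\un Q$ and below an arbitrary subset of $X_d\cup E$;
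\item if $d=3$, each point of $X_1$ is below all of $T\cup X_3$ and below an arbitrary subset of $X_2$.
\end{itemize}
Put $t=|T|$, $s=|\un Q|$ and $q=|Q|+d-2$. The {\em weight} and the {\em mass} of $\Theta$ are
\[w(\Theta)=\frac{q}{2^s},\qquad \kappa(\Theta)=\frac{1}{q^{|E|}\,|\mathrm{Aut}(\Theta)|},\]
where $\mathrm{Aut}(\Theta)$ is the group of automorphisms of $T$ that preserve $Q$.
\end{definition}

\begin{example}
The following templates will be used repeatedly.
\begin{itemize}
\item $\KR=(\emptyset,\{\emptyset\},3)$ has weight $2$. Its instances are the orders of Subsection~\ref{KR}.
\item For $l\geq0$, the template $\Pi_l$ has $d=2$, an antichain $T$ of size $l$, and all subsets of $T$ as types. Its weight is $1$.
\item For $j\geq1$ and $l\geq0$, the template $\Theta_{j,l}$ has $d=3$, an antichain $T$ of size $j+l$, and as types all non-empty subsets of a fixed $j$-element subset of $T$. Its weight is $1$ and its mass is $2^{-jl}/(j!\,l!)$.
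\item $\Delta=(\{u\},\{\{u\}\},2)$ has weight $\frac12$.
\end{itemize}
The two arrangements of Subsection~\ref{Example} are $\Theta_{2,0}$ and $\Theta_{1,1}$.
\end{example}

We need a quantitative form of the extension axioms of~\cite{compton}.

\begin{definition}[Generic instance]
An instance with $n>k^2$ points is {\em $k$-generic} if the following holds for each layer $X_i$. Let $S$ consist of at most $k$ points from the adjacent layers, where $E$ counts as adjacent to $X_{d-1}$, and let $S'\subseteq S$. Then at least $\sqrt n$ points of $X_i$ are comparable with all points of $S'$ and with no point of $S\setminus S'$. For $i=d$, there must be that many points of each type.
\end{definition}

Define
\[G_n(w)=\sum_{i=0}^n\binom ni2^{i(n-i)}w^i=2^{n^2/4+n+o(n)}\,w^{n/2}.\]

\begin{lemma}
\label{Count}
Let $\Theta$ be a template and $k\geq2$.
\begin{enumerate}
\item Almost all instances of $\Theta$ on $[n]$ are $k$-generic.
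\item The number of instances on $[n]$ is
\[(1+o(1))\,\kappa(\Theta)\,(n/2)^t\,G_n(w(\Theta)).\]
For large $n$, two given non-isomorphic templates have no $k$-generic instance in common.
\item Any two $(k+t)$-generic instances satisfy the same first-order sentences of quantifier rank $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A {\em presentation} is an instance together with its layers and an identification of its copy of $T$ with $T$. Let $a=|X_{d-1}|$ and $b=n-t-a$. Each of the $b$ remaining points has $q$ options: it gets a type, or it goes to $X_1$ if $d=3$. So the number of presentations is
\[\sum_a\frac{n!}{a!\,b!}\,q^b\,2^{a(b+|E|)}.\]
Put $i=b+|E|=n-s-a$. The summand equals
\[\frac{(a+s)!}{a!}\cdot\frac{i!}{b!}\cdot q^{-|E|}\binom ni2^{i(n-i)}w(\Theta)^i.\]
The terms with $|i-n/2|>n^{2/3}$ are negligible, both here and in $G_n$. In the other terms, the first two factors have product $(1+o(1))(n/2)^t$. In a random presentation, all layers and types therefore have linear size with probability tending to $1$. The open relations are independent fair bits. So Chernoff's bound and a union bound show that almost all presentations are $k$-generic.

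A large $2$-generic presentation can be recovered from its order. Fix any number $t'>t$. The points with more than $t'$ twins are those of $X_d$ and possibly some points of $\un Q$, so $X_d$ is the set of minimal such points. Next, $T$ consists of the points outside $X_d$ without a successor in $X_d$, and $X_{d-1}$ consists of the maximal remaining points. Finally, $d=3$ iff any points are left, and $Q=\{\ua x\mid x\in X_d\}$. Hence the order determines $\Theta$ up to isomorphism, and it has exactly $|\mathrm{Aut}(\Theta)|$ generic presentations. This proves 1 and 2.

For 3, Duplicator wins the Ehrenfeucht-Fra\"iss\'e game by matching the copies of $T$ and preserving layers and types. Genericity always provides a point with the required relations to $E$ and to the earlier points.
\end{proof}

We now turn to frame validity in the instances of one template. Conditions (D) and (U) below adapt Verbrugge's diamond and umbrella properties, and for $\KR$ the next theorem gives her zero-one law~\cite{verbrugge}.

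\begin{definition}[Sample]
An instance of $\Theta$ is a {\em sample} if:
\begin{itemize}
\item[(D)] for each $U\in Q$, some $z_U\in X_d$ of type $U$ is above all of $X_{d-1}$;
\item[(U)] for each $E'\subseteq E$, some $y_{E'}\in X_{d-1}$ is below all of $X_d$ and has $\ua y_{E'}\cap E=E'$;
\item[(R)] if $d=3$, then $X_1$ consists of a single point, which is the root.
\end{itemize}
\end{definition}

\begin{theorem}
\label{OneTemplate}
Let $\Theta$ be a template and let $\varphi$ be a modal formula with $N$ subformulas, read with $<$ or with $\leq$. The following are equivalent:
\begin{enumerate}
\item $\varphi$ is valid in all samples of $\Theta$;
\item $\varphi$ is valid in all samples with at most $t+2^{t+1}+(N+2)^2$ points;
\item the proportion of instances on $[n]$ that validate $\varphi$ tends to $1$;
\item this proportion does not tend to $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
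We take $\Box$ as primitive. The implications $1\Rightarrow2$ and $3\Rightarrow4$ are trivial.

\step{2 $\Rightarrow$ 3}
Suppose that a valuation refutes $\varphi$ at a point $x$ of a sufficiently generic instance. A {\em witness set} for a point $y$ is a subset of $\ua y$ in which every subformula that is false somewhere in $\ua y$ is false at some point. At most $N$ points are needed for it. Select, in this order:
\begin{itemize}
\item the set $T$ and the point $x$;
\item if $d=3$, a point $b\in X_1$ with $b\leq x$, and a witness set for $b$;
\item a witness set for each selected point of $X_{d-1}$;
\item for each subformula that is false somewhere in $X_d$, one such point;
\item for each $U\in Q$, a point $z_U$ of type $U$ above all selected points of $X_{d-1}$;
\item for each $E'\subseteq E$, a point $y_{E'}\in X_{d-1}$ below all selected points of $X_d$, with $\ua y_{E'}\cap E=E'$, and above $b$ if $d=3$.
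\end{itemize}
The selected points form a sample of the stated size, and it contains a witness set for each of its points. By induction, the subformulas keep their truth values in it. So this sample refutes $\varphi$.

\step{4 $\Rightarrow$ 1}
Let $F$ be a sample, and let $P$ be a large and sufficiently generic instance. It suffices to find a p-morphism $f$ from a generated suborder of $P$ onto $F$.

If $d=3$, take the suborder generated by a point of $X_1^P$, and send that point to the root. If $d=2$, take all of $P$. Let $f$ be the identity on $T$. For each $y\in X_{d-1}^F$ choose a representative $y'\in X_{d-1}^P$ in the domain with the same successors in $E$. Take these representatives distinct, and put $f(y')=y$. Send every other point of $X_{d-1}^P$ in the domain to the $y_{E'}$ that has the same successors in $E$.

Send each $x'\in X_d^P$, independently, to a uniformly random point of $X_d^F$ that has the same type and lies above every $y$ with $y'<x'$. There is such a point by (D). The resulting map preserves $<$, by (U).

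It remains to check that if $v\in X_{d-1}^P$ is in the domain and $x\in X_d^F$ is above $f(v)$, then some successor of $v$ is sent to $x$. At least $\sqrt n$ points of the type of $x$ lie above $v$ and above no representative other than $v$. Each of them is sent to $x$ with probability at least $1/|F|$. So the check fails for some $v$ and $x$ with probability at most $n|F|(1-1/|F|)^{\sqrt n}<1$. For a successful choice, $f$ is a surjective p-morphism.
\end{proof}

For a modal, intuitionistic or first-order formula $\varphi$, we write $\Theta\models\varphi$ if $\varphi$ holds in almost all instances of $\Theta$. By the above, $\varphi$ otherwise holds in almost none.

\section{The structure of almost all frames}
\label{Structure}

Call a template {\em admissible} if almost all of its instances are in $\C$. By Lemmas~\ref{Local} and~\ref{Count}(3), this is the case as soon as one $(r+1+t)$-generic instance is in $\C$. Here are some sufficient conditions.

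\begin{lemma}
\label{Tests}
Let $P\in\C$.
\begin{enumerate}
\item If some point of $P$ is below $r$ maximal points, then $\Pi_0$ is admissible.
\item Suppose that a point $b$ of $P$ is below a set $M$ of $r$ maximal points and below an antichain $N$ disjoint from $M$. Suppose that for each $M'\subseteq M$, at least $r$ points $y\in N$ have $\ua y\cap M=M'$. Then $\KR$ is admissible.
\item If the logic has unbounded width, then $\Pi_0$ or $\Delta$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{Local} to a generic instance. In 1, its rooted suborders consist of a root and maximal points, and the obvious embedding is faithful.

In 2, embed the points of $X_3$ into $M$, those of $X_2$ into $N$, and the point of $X_1$, if there is one, as $b$. Suppose that $Y$ has a bounded image. If $Y$ contains a point of $X_3$, then the image of that point is the bound, so the point itself bounds $Y$. Otherwise $Y$ is bounded by genericity.

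In 3, some rooted member of $\C$ has an antichain of size $2r$. If $r$ of its points are maximal, use 1. Otherwise merge all maximal points. The small rooted suborders of an instance of $\Delta$ embed into the result. They do so faithfully, because every subset of that instance is bounded.
\end{proof}

\begin{theorem}
\label{Typical}
Suppose that the logic has unbounded width, and put $t_0=r2^{r+1}$. Almost all members of $\C_n$ are instances of admissible templates that have $|T|\leq t_0$ and either have $d=2$ or are among $\KR$ and the $\Theta_{j,l}$.
\end{theorem}

\begin{proof}
If $\KR$ is admissible, this is the Kleitman-Rothschild theorem. So assume that it is not.

Suppose that for infinitely many $n$ there is a set $\F_n\subseteq\C_n$ of counter-examples with $|\F_n|\geq n^{-O(1)}|\C_n|$. We will repeatedly shrink $\F_n$ by a polynomial factor and pass to a subsequence, without changing notation. In the end we show that the members of $\F_n$ are not counter-examples. By Lemma~\ref{Count}, every admissible template of weight $w$ gives
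\begin{equation}
\label{Lower}
|\F_n|\geq2^{n^2/4+n-o(n)}\,w^{n/2}.
\end{equation}
In particular $|\F_n|\geq2^{n^2/4}$, by Lemma~\ref{Tests}(3).

\step{Step 1: Layers and sorts}
We may assume that all $P\in\F_n$ have the same number of maximal points, and that this number either tends to infinity ({\bf Case U}) or is constant ({\bf Case B}). In Case U put $T_0=\emptyset$. In Case B we may assume that all $P\in\F_n$ have the same set $T_0$ of maximal points. Let $\tau=|T_0|$.

Apply Theorem~\ref{Robust} to $P\setminus T_0$. An order on $[n]\setminus T_0$ arises from at most $2^{\tau n}$ orders $P$. So by the remark after that theorem, we may assume that all $P\in\F_n$ receive the same set $K$, of constant size.

The {\em sort} of a point $x\notin K\cup T_0$ is the pair $(\lambda(x),\ua x\cap T_0)$. We may assume that the number of points of each sort is the same throughout $\F_n$, and that this number divided by $n$ converges. Call a sort {\em frequent} if the limit is positive, and a layer frequent if it contains a frequent sort.

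A member of $\F_n$ is determined by two kinds of data. The first is the assignment of sorts together with the relations involving $K$, for which there are $2^{O(n)}$ possibilities. The second is one bit for each pair of points in consecutive layers. Hence there are at least $n^2/4-O(n)$ such pairs. So the even layers together have $(\frac12+o(1))n$ points, as do the odd layers, and all but $O(n)$ pairs of points of opposite parity lie in consecutive layers.

It follows that the frequent layers are two or three consecutive ones. Shift $\lambda$ so that they are $1,\ldots,d$. Call a point {\em remote} if its layer is outside $\{0,1,2,3\}$ for $d=2$, or outside $\{1,2,3\}$ for $d=3$. A remote point is in $\Omega(n)$ non-consecutive pairs of opposite parity, so there are only $O(1)$ remote points.

Let $S$ be a set of at most $3t_0$ points from layers $i-1$ and $i+1$. Call $S$ {\em defective} if, for some frequent sort of layer $i$ and some $S'\subseteq S$, fewer than $\sqrt n$ points of that sort are comparable with exactly the points of $S'$ among those of $S$. For random bits, a given set is defective with probability $2^{-\Omega(n)}$. These events are independent for disjoint sets of the same parity. So a sufficiently large constant number of disjoint defective sets occurs in only $o(2^{n^2/4})$ orders. We may therefore assume that each $P\in\F_n$ has a set $J$ of $O(1)$ points that contains the remote points and meets every defective set.

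Outside $J$, we can thus use extension arguments: for a small set of points, each frequent sort of an adjacent layer realizes every pattern of comparabilities many times.

Put $Q_i=\{U\mid(i,U)\mbox{ is frequent}\}$ and $q_i=|Q_i|$, so that $q_3=0$ if $d=2$. By extension and transitivity, every member of $Q_i$ contains every member of $Q_{i+1}$. Define
\[\omega=\frac{q_2(q_1+q_3)}{2^\tau}.\]

\step{Step 2: Some admissible template has weight at least $\omega$}
Fix $P\in\F_n$.

{\bf Case U.} Some layer $i$ contains $r$ maximal points outside $J$. By extension, layer $i+1$ is not frequent, so $i\in\{2,3\}$. If $i=3$, extension gives a set $N$ in layer $2$ and a point $b$ in layer $1$ as in Lemma~\ref{Tests}(2), and $\KR$ would be admissible. So $i=2$ and $d=2$, and hence $\omega=1$. The $r$ points have a common predecessor in layer $1$. So $\Pi_0$, of weight $1$, is admissible.

{\bf Case B.} Here all sets $\ua x\cap T_0$ with $x\notin T_0$ are non-empty. We first observe:
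\begin{quote}
$(\dagger)$ if layer $3$ has $r$ points outside $J$, then $\Theta_{1,0}$ is admissible.
\end{quote}
To see this, merge $T_0$ into one point. By extension, every rooted suborder with at most $r$ points of an instance of $\Theta_{1,0}$ embeds into the resulting member of $\C$. The embedding is faithful, because all subsets of that instance are bounded.

Suppose $d=3$. Put $j=|\un Q_3|\geq1$, $l=|\un Q_2|-j$ and $g=\tau-j-l$. Then $q_3\leq2^j-1$, $q_2\leq2^l$ and $q_1\leq2^g$, so
\begin{equation}
\label{Three}
\omega\leq\frac{2^g+2^j-1}{2^{g+j}}\leq1.
\end{equation}
By $(\dagger)$, the template $\Theta_{1,0}$ of weight $1$ is admissible.

Suppose $d=2$. Put $T_1=\un Q_2$. As $q_1\leq2^{\tau-|T_1|}$, the template $(T_1,Q_2,2)$ has weight $q_2/2^{|T_1|}\geq\omega$. We show that it is admissible. Take a rooted suborder, with at most $r$ points, of a generic instance. Map $T_1$ identically. Map top-layer points of type $U$ to points of sort $(2,U)$ outside $J$. Map lower points into layer $1$ by extension.

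This embedding preserves the relations to all points of $T_1$. Suppose that $Y$ has a bounded image, and take a bound $z\in T_0$. If $Y$ meets $T_1$ or the top layer, then $z\in T_1$, and so $z$ bounds $Y$. Otherwise $Y$ is bounded by genericity. So the embedding is faithful. We will call this the {\em standard embedding}.

\step{Step 3: There are no irregularities}
Let $A_n$ be the number of assignments of sorts with the fixed frequencies. Choosing first the parity of each point and then its sort gives
\[A_n\leq2^{n+o(n)}\bigl(q_2(q_1+q_3)\bigr)^{n/2}.\]
Theorem~\ref{Robust} now yields
\begin{align*}
|\F_n|&\leq A_n\,2^{\tau|K|}\,2^{(n-\tau)^2/4-c(n-\tau)|K|}\\
&\leq2^{n^2/4+n-cn|K|+o(n)}\,\omega^{n/2}.
\end{align*}
Compare this with (\ref{Lower}) and Step 2. We find that $K=\emptyset$, that no admissible template has weight greater than $\omega$, and that
\[|\F_n|\geq A_n\,2^{(n-\tau)^2/4-o(n)}.\]
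Since $K=\emptyset$, the sorts and the bits determine the order. A single remote point or a single defective set would reduce the number of choices for the bits from $2^{(n-\tau)^2/4}$ by a factor $2^{-\Omega(n)}$. So there are no remote points, and we may assume that there are no defective sets. From now on $J=\emptyset$.

\step{Step 4: Reading off the template}
Fix $P\in\F_n$. In each case we present $P$ as an instance of a template of the required form. The absence of defective sets makes the instance $(r+1+|T|)$-generic. So the template is admissible, which is the desired contradiction.

{\bf Case U.} By Step 2, $d=2$ and layer $2$ contains $r$ maximal points. If layer $0$ had a point $b$, then Lemma~\ref{Tests}(2) would apply with $N$ in layer $1$. So layer $0$ is empty. Layer $3$ consists of maximal points, so as in Step 2 it has $l<r$ points. Thus $P$ is an instance of $\Pi_l$, with layer $3$ as $T$.

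{\bf Case B, $d=3$.} Now $\omega=1$, so all estimates leading to (\ref{Three}) are equalities. Hence $g=0$, the family $Q_3$ consists of all non-empty subsets of $\un Q_3$, and $Q_2$ consists of all sets between $\un Q_3$ and $T_0$. By extension, each point of layer $3$ has a predecessor of sort $(2,\un Q_3)$. Likewise each point of layer $2$ is below all of $\un Q_3$, and each point of layer $1$ is below all of $T_0$. So $P$ is an instance of $\Theta_{j,l}$.

If $j>r$, then Lemma~\ref{Tests}(2) applies with $N$ in layer $3$. If $l\geq r$, it applies with $N$ in layer $2$. Hence $j+l\leq2r\leq t_0$.

{\bf Case B, $d=2$.} Now $\omega=q_2/2^{|T_1|}<1$, and $Q_1$ consists of all sets between $T_1$ and $T_0$. By extension, every point of layer $1$ is below all of $T_1$, and every point $x$ of layer $2$ has $\ua x\cap T_0\subseteq T_1$. We now use four times that no admissible template has weight greater than $\omega$.
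\begin{itemize}
\item We have $\tau<r$, by Lemma~\ref{Tests}(1) and $T_0\in Q_1$.
\item Layer $3$ has fewer than $r$ points, by $(\dagger)$.
\item Layer $0$ is empty. Otherwise the standard embedding, with a point of layer $0$ for the bottom layer, shows that $(T_1,Q_2,3)$ is admissible.
\item For each $U\notin Q_2$ there are fewer than $r$ points of sort $(2,U)$. Otherwise the standard embedding shows that $(T_1,Q_2\cup\{U\},2)$ is admissible.
\end{itemize}
Let $Y$ be layer $3$, and let $Z$ be the set of points of layer $2$ whose sort is not frequent. Put
\[T=T_0\cup Y\cup Z,\qquad Q=\{U\cup V\mid U\in Q_2,\ V\subseteq Y\}.\]
Each point of $Y$ has a predecessor of every frequent sort of layer $2$, so the members of $Q$ are upward closed. The set $E=(T_0\setminus T_1)\cup Z$ is an antichain, and $\ua z\notin Q$ for $z\in E$. So $(T,Q,2)$ is a template, and $P$ is an instance of it. Finally, $|T|\leq2r+r2^r\leq t_0$.
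\end{proof}

\section{Validity in almost all frames}
\label{Frames}

Call an admissible template {\em optimal} if no admissible template has a lexicographically larger pair $(w,t)$. By Lemma~\ref{Count}, the number of instances of a template with a smaller pair is negligible compared with that of a template with a larger pair. So Theorem~\ref{Typical} implies that optimal templates exist, that they all have the form described there, and that almost all members of $\C_n$ are their instances.

\begin{theorem}
\label{Main}
Let $L$ be a finitely axiomatizable cofinal subframe logic of unbounded width above {\bf GL}, {\bf Grz}, {\bf S4} or {\bf Int}. Let $\Theta_1,\ldots,\Theta_h$ be its optimal templates, up to isomorphism. For every formula $\varphi$ in the language of $L$, and also for every first-order sentence $\varphi$,
\[\lim_{n\to\infty}\mu^L_n(\varphi)=\frac{\sum\{\kappa(\Theta_i)\mid\Theta_i\models\varphi\}}{\kappa(\Theta_1)+\cdots+\kappa(\Theta_h)},\]
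where the sum in the numerator runs over the indices $i$. Moreover, the following are equivalent:
\begin{enumerate}
\item $h=1$;
\item the finite frames of $L$ obey the first-order zero-one law;
\item $L$ obeys the zero-one law for frame validity.
\end{enumerate}
\end{theorem}

\begin{proof}
We first dispose of clusters. For $L$ above {\bf S4}, collapsing clusters shows that $\C$ also has rooted members of unbounded width. Let $Y_n$ be the number of all $L$-frames on $[n]$. A frame with two points in one cluster is determined by these two points and the $L$-frame obtained by merging them. Hence $Y_n\leq|\C_n|+n^2Y_{n-1}$. By Theorem~\ref{Typical} and Lemma~\ref{Count}, $|\C_{n-1}|/|\C_n|=2^{-n/2+o(n)}$. It follows that $Y_n/|\C_n|\to1$.

By Lemma~\ref{Count}(2), the limiting share of the instances of $\Theta_i$ is proportional to $\kappa(\Theta_i)$. Theorem~\ref{OneTemplate} and Lemma~\ref{Count}(3) now give the formula for the limit, and with it $1\Rightarrow2$ and $1\Rightarrow3$.

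\step{2 $\Rightarrow$ 1}
The recovery of a template from a generic instance in the proof of Lemma~\ref{Count} is first-order. So first-order sentences distinguish the $\Theta_i$.

\step{3 $\Rightarrow$ 1}
Under the zero-one law, any two optimal templates $\Theta,\Theta'$ validate the same formulas. Call a rooted order an {\em image} of a template if it is a p-morphic image, in the reading of $L$, of a point-generated suborder of almost all instances. The Jankov-Fine formula of a finite rooted frame is refuted in a finite transitive frame exactly if the former is a p-morphic image of a generated subframe of the latter~\cite[Ch.~9]{CZ}. So $\Theta$ and $\Theta'$ have the same images. Also $t=t'$, and the weights are equal.

If $d=2$, then an image has at most $1+t+|Q|$ classes of twins. If $d=3$, then the samples are images, and there is no such bound. So $d=d'$.

Let $d=3$. The template $\KR$ has weight $2$, and all $\Theta_{j,l}$ have weight $1$. Among the images of $\Theta_{j,l}$, the largest size of a set of non-maximal points in which no pair is bounded is $j$. Since $j+l=t$, we get $\Theta\cong\Theta'$.

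Let $d=2$. Let $F$ consist of $T$, of $t+1$ points of each type in $Q$, and of a root. This is an image of $\Theta$, so some $f$ maps a point-generated suborder of an instance of $\Theta'$ onto $F$. For each $U\in Q$, one of the $t+1$ points of type $U$ is outside $f(T')$. It is the image of a top-layer point, so $U=f(U')$ for some $U'\in Q'$. Thus $|Q|\leq|Q'|$ and $s\leq s'$, and by symmetry both are equalities.

Therefore $f$ maps $\un Q'$ bijectively onto $\un Q$, and $Q'$ onto $Q$. Every top-layer point is then sent into $\un Q$ or to a point $x$ with $\ua x\in Q$. So $E\subseteq f(E')$. As $t=t'$, the map $f$ restricts to a bijective p-morphism from $T'$ to $T$. This is an isomorphism of templates.
\end{proof}

\begin{corollary}
\label{Subframe}
Every subframe logic of unbounded width above {\bf GL}, {\bf Grz}, {\bf S4} or {\bf Int} obeys the zero-one law. Its almost sure validities are those of $\KR$ or those of one of the $\Pi_l$.
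\end{corollary}

\begin{proof}
Subframe axioms are preserved by suborders. Every instance of a template embeds into its sufficiently generic instances. So a subframe axiom that holds in almost all instances holds in all of them. If all axioms of $L$ hold for $\KR$, we are done by Theorem~\ref{Main} for the base logic.

Otherwise some axiom $\alpha$ fails for $\KR$. Every instance of $\KR$ embeds into the generic instances of any template with $d=3$, so $\alpha$ fails for all such templates. Templates with $d=2$ have weight at most $1$, with equality only for the $\Pi_l$. All axioms hold for $\Pi_0$, by unbounded width. The logic axiomatized by $\alpha$ alone has an optimal template, so $\alpha$ holds for only finitely many $\Pi_l$.

Let $l$ be the largest number for which all axioms hold for $\Pi_l$, and let $\beta$ be an axiom that fails for $\Pi_{l+1}$. Then $\beta$ also fails for all later $\Pi_{l'}$. So $\Pi_l$ is the only optimal template of the logic axiomatized by $\alpha$ and $\beta$. The frames of $L$ are frames of that logic, and they include all instances of $\Pi_l$. Hence almost all frames of $L$ are instances of $\Pi_l$.
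\end{proof}

The logic of {\em top width $k$} is given by the cofinal subframe formula of the order with a root and $k+1$ maximal points. Its orders are those in which no point sees more than $k$ maximal points. For $k=1$ we obtain {\bf S4.2} and the logic of the weak excluded middle.

\begin{corollary}
\label{TopWidth}
The optimal templates for top width $k$ are the $\Theta_{j,k-j}$ with $1\leq j\leq k$. Their limiting shares are proportional to
\[\binom kj\,2^{-j(k-j)}.\]
So the zero-one law holds for $k=1$ and fails for every $k\geq2$.
\end{corollary}

\begin{proof}
A template is admissible iff $\emptyset\notin Q$ and $T$ has at most $k$ maximal points. Then $|Q|\leq2^s-1$, so the weight is at most $1$. Equality holds iff $d=3$ and $Q$ consists of all non-empty subsets of $\un Q$. In that case $T$ is an antichain, so the template is some $\Theta_{j,l}$ with $j+l\leq k$. Now apply Theorem~\ref{Main}.
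\end{proof}

For $k=2$ the shares are $\frac12,\frac12$, as claimed in Subsection~\ref{Example}. For $k=3$ they are $\frac3{10},\frac3{10},\frac25$.

\section{A logic of depth three without a convergence law}
\label{Failure}

We strengthen the umbrella axioms of~\cite{verbrugge} by requiring that the umbrella covers nothing else. Put $\pi_i=p_i\wedge\bigwedge_{j<i}\neg p_j$, and let EXACT-$k$ be
\[\Diamond\Diamond\top\wedge\bigwedge_{i=1}^k\Diamond(\Box\bot\wedge\pi_i)\rightarrow\Diamond\Bigl(\bigwedge_{i=1}^k\Diamond\pi_i\wedge\Box\bigvee_{i=1}^k\pi_i\Bigr).\]
On orders of depth at most $3$, this formula is valid iff:
\begin{quote}
$(E_k)$ for each point $x$ of depth $3$ and each set $A$ of $k$ maximal points above $x$, some $y>x$ has $\ua y=A$.
\end{quote}
For the non-trivial direction, make each $p_i$ true at a single point of $A$.

For $k\geq2$, condition $(E_k)$ is also intuitionistically definable on these orders. It is preserved by generated suborders. It is also preserved by p-morphic images for $\leq$: lift $x$ and $A$, and take the image of $y$. A rooted order that violates it can be mapped onto a violating order with at most $2^{k+1}+k+1$ points, by merging the maximal points outside $A$ and then merging twins. So $(E_k)$ is defined by the Jankov formulas of finitely many orders. The next theorem therefore holds above {\bf Int} and {\bf Grz} too, with the corresponding formulas.

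\begin{theorem}
\label{Nonconv}
Let $L=\mathbf{GL}+\Box\Box\Box\bot+\mbox{\rm EXACT-}2$. Then
\[\liminf_{n\to\infty}\mu^L_n(\mbox{\rm EXACT-}3)=0,\quad\limsup_{n\to\infty}\mu^L_n(\mbox{\rm EXACT-}3)=1.\]
\end{theorem}

As in Le Bars' counter-example~\cite{lebars}, the oscillation comes from rounding a logarithm. Here the rounded quantity is the number of maximal points of a typical frame.

\begin{proof}
Let $U$, $M$, $B$ be the sets of points of depth $1$, $2$, $3$, with sizes $u$, $m$, $b$. We call the points of $M$ {\em rows} and identify each row with its set of successors. By $(E_2)$, every maximal point above $x\in B$ belongs to a row above $x$. So a frame is determined by one bit for each pair in $M\times U$ and $B\times M$. The number of frames with given $u$ and $m$ is
\[\binom nm2^{m(n-m)}\,W(u),\qquad W(u)=\binom{n-m}u\,p(u).\]
Here $p(u)$ is the probability, for random bits, that all rows are non-empty, that every point of $B$ sees a row, and that $(E_2)$ holds.

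All orders of depth $2$ are frames of $L$, so there are at least $2^{n^2/4}$ frames. We may therefore assume that $|m-n/2|\leq n^{2/3}$. All estimates below are uniform in such $m$.

Put $\ell=\log n$. For each large integer $v$ we can choose $n$ such that $\Lambda=n/2^{v+1}$ satisfies either one of
\[\mbox{(a) }\Lambda=\tfrac32\ell+O(1),\qquad\mbox{(b) }\Lambda=\ell+\sqrt{5\ell\ln\ell}+O(1).\]
In both cases $v\sim\ell$. We show that almost all frames have $u=v$, and that $(E_3)$ almost surely holds in case (a) and almost surely fails in case (b).

\step{Case $u=v$}
All rows are non-empty with probability $(1-2^{-v})^m=e^{-\Lambda+o(1)}$. Condition on this event. For non-empty $A\subseteq U$, the number $x_A$ of rows equal to $A$ is binomial with mean $\Lambda+o(1)$. By the standard estimates for binomial tails, for any threshold $\ell+O(\log\ell)$, the probability that $x_A$ lies below it is $n^{-\Omega(1)}$ in case (a) and $\ell^{-5/2+o(1)}$ in case (b). Given the rows, the points of $B$ miss all rows equal to $A$ independently, each with probability $2^{-x_A}$.

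There are at most $\ell^2$ pairs $A$. So in both cases, almost surely all pairs have $x_A\geq\ell+4\log\ell$. Then almost surely every point of $B$ sees a row equal to each pair. In particular it sees all of $U$, and $(E_2)$ holds. Therefore
\begin{equation}
\label{Wv}
W(v)=(1+o(1))\binom{n-m}ve^{-\Lambda}\geq\binom{n-m}vn^{-3}.
\end{equation}

In case (a) the same argument applies to the at most $\ell^3$ triples, so $(E_3)$ almost surely holds.

In case (b), the multinomial counts $x_A$ are negatively associated~\cite{JP}. So the probability that all triples have $x_A>\ell-\log\ell$ is at most
\[\bigl(1-\ell^{-5/2+o(1)}\bigr)^{\binom v3}=o(1).\]
If $x_A\leq\ell-\log\ell$, then the probability that every point of $B$ sees a row equal to $A$ is at most $(1-\ell/n)^b=o(1)$. So $(E_3)$ almost surely fails.

\step{Case $u<v$}
Here $p(u)\leq(1-2^{-u})^m\leq e^{-\Lambda+o(1)}$, and $\binom{n-m}u\leq(3v/n)^{v-u}\binom{n-m}v$. These values of $u$ together contribute $o(W(v))$.

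\step{Case $u>v$ and $b<n^{0.95}$}
If $b=0$, then $W(u)\leq1$. If $b>0$, then $(E_2)$ requires a row with at most two elements. As $u\geq n/3$, this has probability $2^{-\Omega(n)}$, whereas $\binom{n-m}u\leq n^b=2^{o(n)}$. Again the total is $o(W(v))$.

\step{Case $u>v$ and $b\geq n^{0.95}$}
Fix $\lfloor u/2\rfloor$ disjoint pairs in $U$. Call a pair $A$ {\em light} if one of its points is in fewer than $m/4$ rows, {\em rich} if $x_A\geq0.9\ell$, and {\em poor} if it is neither. At least $g=\lceil u/7\rceil$ pairs are of the same kind. Fix $g$ pairs, in one of at most $2^u$ ways.

They are all light with probability $2^{-\Omega(ng)}$.

Suppose that they are all poor. A point of $B$ can satisfy $(E_2)$ only if it sees a row equal to each of the pairs, or fails to see one of their points. Given the rows, this has probability at most
\[(1-n^{-0.9})^g+n2^{-m/4}\leq(1-n^{-0.9})^g(1+1/n).\]
So all points of $B$ satisfy $(E_2)$ with probability at most $\exp(1-n^{0.05}g)$.

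Finally, the number of rows equal to one of the $g$ pairs is binomial with mean at most $1.52\,\ell g\,2^{v-u}$. If all pairs are rich, this number is at least $0.9\ell g$. By Chernoff's bound, that has probability $n^{-\Omega(g)}$, and at most $n^{-15g}$ if $u\geq v+20$.

For $u\geq v+20$ we obtain $p(u)\leq3\cdot2^un^{-15u/7}\leq n^{-2u}$, so $W(u)\leq n^{-u}$. For $v<u<v+20$ we obtain $p(u)\leq n^{-\Omega(\ell)}$, while $\binom{n-m}u\leq n^{19}\binom{n-m}v$. By (\ref{Wv}), the total is once more $o(W(v))$.
\end{proof}

Depth three is the least depth at which this can happen. A rooted order of depth two is a root below some number of maximal points. So the finite frames of a logic of depth at most two are determined by the supremum $k$ of this number. For $k=\infty$, Corollary~\ref{Subframe} gives the zero-one law, and $k=0$ is trivial. For $1\leq k<\infty$ there are $n^{kn(1-o(1))}$ frames, as one sees by taking about $n/\log n$ maximal points. At most $(n+1)^{(k-1)n}$ of them lack a point with $k$ successors. All the others validate the same formulas, so the zero-one law holds again.

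\section{Complexity of almost sure validity}
\label{Complexity}

The description in Theorem~\ref{Main} is effective.

\begin{proposition}
Let $L$ be as in Theorem~\ref{Main}, given by its finitely many axioms.
\begin{enumerate}
\item The rational number $\lim_{n\to\infty}\mu^L_n(\varphi)$ is computable from the axioms and $\varphi$.
\item Whether $L$ obeys the zero-one law is decidable from the axioms.
\item For fixed $L$, the set of almost surely valid formulas of its language is coNP-complete.
\end{enumerate}
\end{proposition}

\begin{proof}
Compute $r$ and $t_0$, and list the templates with $|T|\leq t_0$. By Theorem~\ref{OneTemplate}(2) we can decide whether $\Theta\models\varphi$. Applying this to the axioms, we find the admissible templates on the list, and hence the optimal ones. Theorem~\ref{Main} then gives 1 and 2. For first-order $\varphi$, it suffices to evaluate $\varphi$ in one sufficiently generic instance.

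For 3, a formula fails to be almost surely valid iff it is refuted in a sample, of quadratic size, of one of the finitely many optimal templates. Such a sample and a valuation can be guessed and checked in polynomial time. For hardness, let $\psi$ be propositional. In each of the readings, $\neg\psi$ is valid in a non-empty frame iff $\psi$ is classically unsatisfiable.
\end{proof}

\section{Conclusion and future work}
\label{Discussion}

The zero-one law for provability logic is the simplest case of a general convergence law. For finitely axiomatizable cofinal subframe logics of unbounded width, the typical frames are found by a finite optimization problem, and the zero-one law fails exactly when that problem has more than one solution. Ties cannot occur for subframe logics, but they do occur for the logics of bounded top width. For more general axioms, the part of a typical frame above its two large layers may grow logarithmically, and then convergence itself can fail.

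\subsection{Future work}

Two families of cofinal subframe logics are not covered. The first is that of the logics of bounded width. They have only $n^{O(n)}$ frames on $[n]$, so Theorem~\ref{Robust} says nothing about them. The second consists of the extensions of {\bf K4} whose frames mix reflexive and irreflexive points. For these, templates would also have to record loops. Beyond the cofinal subframe logics, we do not know whether a finitely axiomatizable transitive logic can have an undecidable set of almost sure validities, or whether the zero-one law is a decidable property of such logics.

\end{document}
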